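\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}

\title{Twin primes over $\mathbb F_q[T]$ by reduction modulo $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sawin and Shusterman that counts twin primes in $\F_q[T]$ with a power saving. The sheaf of the quadratic character is trivial modulo $2$, and this reduces the geometry in the problem to an induction on the number of hyperplanes in an arrangement. No vanishing cycles, perverse sheaves, or levels of distribution for primes are needed. The proof works in odd characteristic $p$ for $q>38305p^2$, in place of $q>685090p^2$, and also gives their theorem on Chowla's conjecture.
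\end{abstract}

\maketitle

\section{Introduction}

Sawin and Shusterman \cite{SS1} proved the twin prime and Chowla conjectures over $\F_q[T]$ for odd $q$ that are large in terms of the characteristic. This paper gives simpler proofs of both results.

Throughout, $q$ is a power of an odd prime $p$. A prime of $\F_q[T]$ is a monic irreducible polynomial, $\M_n$ is the set of monic polynomials of degree $n$, and $|f|=q^{\deg f}$.

\subsection{The main result - twin primes}

The Hardy--Littlewood constant attached to a nonzero $h\in\F_q[T]$ is the product over primes
\begin{equation}
\mathfrak S_q(h)=\prod_{P\mid h}\left(1-|P|^{-1}\right)^{-1}\prod_{P\nmid h}\left(1-(|P|-1)^{-2}\right).
\end{equation}
It is bounded away from $0$.

\begin{thm}\label{Twins}
Suppose that $q>38305p^2$. There is $\lambda=\lambda(q)>0$ such that for all $n\geq 1$ and all nonzero $h\in\F_q[T]$ with $\deg h<n$,
\begin{equation}
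\#\{f\in\M_n: f\text{ and }f+h\text{ are prime}\}=\mathfrak S_q(h)\frac{q^n}{n^2}+O_q\left(q^{(1-\lambda)n}\right).
\end{equation}
\end{thm}

This contains \cite[Theorem 1.1]{SS1}, which assumes $q>685090p^2$. For instance, the first admissible fields of characteristic $3,5,7$ are now $\F_{3^{12}},\F_{5^9},\F_{7^8}$ rather than $\F_{3^{15}},\F_{5^{11}},\F_{7^9}$.

The original proof is surveyed in \cite{Kow}. Gou, Wang, and Xu \cite{GWX} recently obtained the asymptotic for all odd $q>10^{200}$. Their range includes large prime fields, which ours does not. They combine Sawin's theorem on primes in progressions \cite{Saw} with a cohomological sieve and Betti number bounds for complete intersections.

Our method also recovers \cite[Theorem 1.3]{SS1}.

\begin{thm}\label{Chowla}
Let $k\geq 1$ and suppose that $q>p^2k^2e^2$. If $h_1,\dots,h_k\in\F_q[T]$ are distinct, then
\begin{equation}
\sum_{\substack{f\text{ monic}\\ |f|\leq X}}\mu(f+h_1)\cdots\mu(f+h_k)=o(X),\quad X\to\infty.
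\end{equation}
\end{thm}

\subsection{The key ingredient - reduction modulo $2$}

We keep the starting point of \cite{SS1}, which has a precursor in \cite{CCG}: on a coset of $\F_q[T^p]$, the M\"obius function is essentially a quadratic Dirichlet character. One must then bound very short character sums. Geometrically these are sums over complements of hyperplane arrangements, and the difficulty is to show that the relevant cohomology is small and vanishes in high degrees. This is done in \cite{SS1} with vanishing cycles and perverse sheaves. The later generalizations use Artin's affine theorem \cite{SS2}, or vanishing cycles and the $\ell$-adic Fourier transform \cite{SS3}. All three require a local study of the sheaf on a compactification.

We replace this by two observations. First, the difference between the means of a function over two nested intervals is a combination of sums twisted by an additive character of the top coefficient. So, by telescoping, it is enough to bound twisted sums and one complete sum. Second, as $p$ is odd we may use $2$-adic coefficients, and a quadratic character is trivial modulo $2$. Only the additive twist survives the reduction. It is defined on the whole affine space, where it has no cohomology. We can therefore remove the hyperplanes one at a time, and the Betti number bound is Pascal's rule.

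Hyperplanes may be parallel or concurrent in this argument. Hence a product of several characters is no harder than a single one, and the analysis of common factors of conductors in \cite[Section 4]{SS1} is not needed.

Both topological tools are known. Deletion and restriction is the standard induction for arrangements \cite{OT}, and twisted Betti numbers of complexes are bounded by modular ones in \cite[Theorem C]{PS}. Double covers are also used in \cite{GWX} to estimate Betti numbers with signed coefficients.

\subsection{Further ingredients - the determinant equation}

In \cite{SS1}, the passage from M\"obius to primes goes through a level of distribution beyond $1/2$ for primes, based on a variant of the work of Fouvry and Michel \cite{FM}, and through correlations of $\Lambda$ with $\mu$. We use the same convolution identity, but apply it to both primes at once. This leads to the single family of sums
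\begin{equation}\label{DefS}
S(i,j)=\sum_{\substack{(a,b,c,d)\in\M_i\times\M_{n-i}\times\M_j\times\M_{n-j}\\ cd-ab=h,\ (ab,h)=1}}\mu(a)\mu(c),\qquad 1\leq i,j\leq n.
\end{equation}
Since $(ab,h)=(cd,h)$, exchanging $i$ and $j$ amounts to replacing $h$ by $-h$.

For $i+j>25n/24$ the character sum bound shows that $S(i,j)$ is small. For the other $i,j$ we use additive characters modulo $c$. The modulus is being averaged, so a fourth moment and the divisor bound are enough for the bilinear sums that arise. That estimate (Section \ref{SecInv}) follows Garaev \cite{Gar} and Fouvry--Shparlinski \cite{FS}, and we claim no novelty for it. See Irving \cite{Irv}, and Bagshaw \cite{Bag} over $\F_q[T]$, for refinements.

\begin{remark}
Like the earlier proofs, ours uses the basic formalism of \'etale cohomology and Deligne's bound on Frobenius eigenvalues. They enter only in Lemma \ref{Arrangement}. The other quoted results are Weil's one-variable bounds, Pellet's formula, and the divisor bound. We do not reprove the auxiliary theorems of \cite{SS1} on characters of higher order and on arithmetic progressions.
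\end{remark}

\subsection{Notation}

We put $\deg 0=-\infty$. The number of monic divisors of $f\neq0$ is $\tau(f)$, the number of its prime divisors is $\omega(f)$, and their product is $\rad f$. Sums over divisors run over monic divisors. Implied constants may depend on $q$, and $X\preceq Y$ means that $|X|\ll_\epsilon q^{\epsilon n}Y$ for every $\epsilon>0$. The divisor bound says that $2^{\omega(f)}\leq\tau(f)\preceq1$ if $\deg f=O(n)$.

Let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$. For $D\neq0$ the Jacobi symbol is
\begin{equation}\label{Jacobi}
\jac fD=\chi\Big(\prod_{D(\alpha)=0}f(\alpha)\Big),
\end{equation}
the roots $\alpha\in\overline{\F}_q$ being taken with multiplicity. It is multiplicative in $f$ and in $D$, and for $D$ prime it is the quadratic character of $\F_q[T]/(D)$. For $N\neq0$ we write $\odd_N(D)$ for the product of the primes that have odd multiplicity in $D$ and do not divide $N$. Finally,
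\begin{equation}
V_t=\{y_0+y_1T^p+\dots+y_{t-1}T^{p(t-1)}:y_l\in\F_q\}=\{s^p:\deg s<t\}.
\end{equation}

\section{Character sums}

All the cancellation that we draw from higher-dimensional geometry is contained in the next statement.

\begin{thm}\label{CharSum}
For $1\leq\nu\leq k$, let $a_\nu,d_\nu\in\F_q[T]$ be coprime and let $D_\nu\in\F_q[T]$ be nonzero. Assume that $N=d_1\prod_{\nu\geq2}(a_1d_\nu-a_\nu d_1)$ is nonzero, and put $A=\odd_N(D_1)$. If the integers $m\geq\sum_\nu\deg\rad D_\nu$ and $t\geq1$ satisfy $em/(t\sqrt q)\leq\theta<1$, then
\begin{equation}
\left|q^{-t}\sum_{y\in V_t}\prod_{\nu=1}^k\jac{a_\nu+d_\nu y}{D_\nu}\right|\leq\frac{q\,\theta^t}{1-\theta}+\frac{k^{\omega(A)}}{|A|^{1/2}}.
\end{equation}
\end{thm}

We deduce it from a lemma on arbitrary arrangements. A \emph{flat} of a family of affine hyperplanes is a nonempty intersection of some of them. The whole space counts as a flat.

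\begin{lem}\label{Arrangement}
Let $F\in\F_q[x_1,\dots,x_r]$ be a polynomial whose zero set over $\overline{\F}_q$ is a union of at most $m$ affine hyperplanes. Let $L$ be a linear form over $\F_q$ that is nonconstant on each of their flats of positive dimension. For every nontrivial additive character $\psi$ of $\F_q$,
\begin{equation}\label{ArrEq}
\Big|\sum_{x\in\F_q^r}\chi(F(x))\psi(L(x))\Big|\leq\binom mr q^{r/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal O$ be the ring of integers of $\mathbb Q_2(\zeta_p)$. As $p$ is odd, $\kappa=\mathcal O/2\mathcal O$ is a field. View $\chi$ and $\psi$ as having values in $\mathcal O$. On $U=\{F\neq0\}\subseteq\A^r$ consider the lisse $\mathcal O$-sheaf of rank one
\[
\mathcal F=\mathcal L_\chi(F)\otimes\mathcal L_\psi(L)
\]
defined by the covers $z^2=F$ and $z^q-z=L$, whose trace function is the summand \cite[Sommes trig., \S1]{SGA}. Cohomology is taken over $\overline{\F}_q$. By the trace formula, our sum is the alternating sum of the traces of Frobenius on the spaces $H^i_c(U,\mathcal F)[1/2]$. Since $\mathcal F$ has weight $0$, the eigenvalues in degree $i$ have absolute value at most $q^{i/2}$ \cite[Corollaire 3.3.4]{Del}. It remains to bound the ranks of the finitely generated $\mathcal O$-modules $H^i_c(U,\mathcal F)$.

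The monodromy of $\mathcal L_\chi(F)$ is $\pm1$, so this sheaf is constant modulo $2$. Thus $\mathcal F/2\mathcal F$ is the restriction to $U$ of $\mathcal G=\mathcal L_\psi(L)\otimes\kappa$, a lisse sheaf on all of $\A^r$. The sequence $0\to\mathcal F\xrightarrow{2}\mathcal F\to\mathcal G|_U\to0$ embeds $H^i_c(U,\mathcal F)\otimes\kappa$ in $H^i_c(U,\mathcal G)$, so the rank of $H^i_c(U,\mathcal F)$ is at most $\dim_\kappa H^i_c(U,\mathcal G)$. Hence it suffices to prove that
\begin{equation}\label{Claim}
H^i_c(U,\mathcal G)=0\quad\text{for }i\neq r,\qquad\dim_\kappa H^r_c(U,\mathcal G)\leq\binom mr.
\end{equation}

We prove \eqref{Claim} by induction on $m$, for all arrangements over $\overline{\F}_q$ and all affine-linear functions $L$ that are nonconstant on the flats of positive dimension. For $r=0$ the space $U$ is a point and the claim holds, so let $r\geq1$.

Suppose that there are no hyperplanes. Taking $L$ as a coordinate and using the K\"unneth formula, we need only check that $H^*_c(\A^1,\mathcal L_\psi\otimes\kappa)=0$. As $q$ is invertible in $\kappa$, the pushforward of $\kappa$ along $z\mapsto z^q-z$ is the direct sum of the sheaves $\mathcal L_{\psi'}\otimes\kappa$ over all additive characters $\psi'$. Its cohomology is $H^*_c(\A^1,\kappa)$, which has dimension $1$. The summand $\psi'=1$ already accounts for this, so the others have no cohomology.

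Otherwise, let $H$ be one of the hyperplanes and let $U'$ be the complement of the others. Then $U'\cap H$ is closed in $U'$ with complement $U$, which gives an exact sequence
\[
H^{i-1}_c(U'\cap H,\mathcal G)\longrightarrow H^i_c(U,\mathcal G)\longrightarrow H^i_c(U',\mathcal G).
\]
Both $U'\subseteq\A^r$ and $U'\cap H\subseteq H\cong\A^{r-1}$ are complements of at most $m-1$ hyperplanes, whose flats are among the original flats. By induction the outer groups vanish for $i\neq r$, and for $i=r$ their dimensions add up to at most $\binom{m-1}{r-1}+\binom{m-1}r=\binom mr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CharSum}]
Write $\Phi(y)$ for the product of Jacobi symbols and $\Phi_r$ for its mean over $V_r$. The subspace $V_{r-1}$ of $V_r$ is defined by $y_{r-1}=0$, so
\begin{equation}\label{Telescope}
\Phi_{r-1}-\Phi_r=q^{-r}\sum_{\psi\neq1}\sum_{y\in V_r}\Phi(y)\psi(y_{r-1}).
\end{equation}
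By \eqref{Jacobi} we have $\Phi(y)=\chi(F(y))$ on $V_r$, where
\[
F(y)=\prod_\nu\prod_{D_\nu(\alpha)=0}\big(a_\nu(\alpha)+d_\nu(\alpha)y(\alpha)\big)\in\F_q[y_0,\dots,y_{r-1}].
\]
As $a_\nu$ and $d_\nu$ are coprime, each factor is a nonzero constant or defines a hyperplane on which $y(\alpha)$ is fixed. There are at most $m$ such hyperplanes. A flat is given by fixing $y(\alpha)$ for $\alpha$ in some set $Z$. Since $y$ is a polynomial of degree less than $r$ in $T^p$, and the $\alpha^p$ are distinct, a flat of positive dimension has $\#Z<r$. It is then stable under adding scalar multiples of
\[
T^{p(r-1-\#Z)}\prod_{\alpha\in Z}(T^p-\alpha^p),
\]
so $y_{r-1}$ is nonconstant on it. Lemma \ref{Arrangement} therefore applies to \eqref{Telescope}, and for $r>t$ it gives
\[
|\Phi_{r-1}-\Phi_r|\leq q\binom mr q^{-r/2}\leq q\left(\frac{em}{r\sqrt q}\right)^r\leq q\,\theta^r.
\]
Thus $|\Phi_t-\Phi_r|\leq q\theta^t/(1-\theta)$ for all $r\geq t$.

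The function $\Phi$ is periodic modulo $R=\rad(D_1\cdots D_k)$. Raising to the power $p$ permutes $\F_q[T]/(R)$, so for large $r$ the space $V_r$ maps onto this ring. By the Chinese remainder theorem, we then have
\[
\Phi_r=\prod_{P\mid R}\frac1{|P|}\sum_{y\bmod P}\jac{Q_P(y)}P,\qquad Q_P(Y)=\prod_\nu(a_\nu+d_\nu Y)^{\operatorname{ord}_PD_\nu}.
\]
If $P\mid A$ then $P\nmid N$, so $-a_1/d_1$ is a root of odd multiplicity of $Q_P$ modulo $P$. Thus $Q_P$ is not a constant times a square modulo $P$, and it has at most $k$ distinct roots. By Weil's bound \cite[Theorem 5.41]{LN}, the factor at such a $P$ has absolute value at most $(k-1)|P|^{-1/2}$. The other factors have absolute value at most $1$.
\end{proof}

\section{The M\"obius function}

The first lemma is a form of \cite[Lemma 3.2]{SS1}. We include its proof.

\begin{lem}\label{Mobius}
Let $a,d$ be coprime monic polynomials with $\deg a\geq1$, and put $D=a'd-ad'$. Let $y\in\F_q[T^p]$ satisfy $\deg(dy)<\deg a$. If $D=0$ then $\mu(a+dy)=0$. Otherwise
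\begin{equation}
\mu(a+dy)=\pm\jac{a+dy}D
\end{equation}
with a sign independent of $y$.
\end{lem}

\begin{proof}
The polynomial $f=a+dy$ is monic of degree $\deg a$, and $f'd-fd'=D$ because $y'=0$. All signs below are independent of $y$. For a fixed $G\neq0$, factoring $f$ and $G$ into linear terms in \eqref{Jacobi} gives the reciprocity law $\jac Gf=\pm\jac fG$. In particular $\jac df=\pm\jac ad=\pm1$. Pellet's formula $\mu(f)=(-1)^{\deg f}\chi(\operatorname{Disc}f)$ \cite[Lemma 4.1]{Con} now yields
\[
\mu(f)=\pm\jac{f'}f=\pm\jac{f'd}f=\pm\jac Df.
\]
This is $0$ if $D=0$. Otherwise we apply reciprocity with $G=D$.
\end{proof}

The second lemma shows that the last term in Theorem \ref{CharSum} is small on average.

\begin{lem}\label{Odd}
For nonzero $N\in\F_q[T]$ and $r\geq1$,
\begin{equation}
\sum_{\substack{D\neq0\\ \deg D<r}}|\odd_N(D)|^{-1/2}\ll r\,\tau(N)\,q^{r/2}.
\end{equation}
\end{lem}

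\begin{proof}
Each $D$ is a constant times $A_0AB^2$, where $A=\odd_N(D)$, $A_0\mid N$, and $A_0,B$ are monic. Given $A$, there are $\ll\tau(N)(q^r/|A|)^{1/2}$ choices for the other factors. The sum of $|A|^{-1}$ over monic $A$ of degree less than $r$ equals $r$.
\end{proof}

\section{Linear forms in M\"obius}

We start with Chowla's conjecture. It is not needed for twin primes, but it shows the argument in its plainest form.

\begin{proof}[Proof of Theorem \ref{Chowla}]
Here implied constants may depend on $h_1,\dots,h_k$. Let $n\geq1$ exceed their degrees, and put $t=\lceil n/p\rceil$. Translation by $V_t$ preserves $\M_n$, so we may replace $f\in\M_n$ by $f+y$ and average over $y\in V_t$. Put $D_\nu=f'+h_\nu'$. By Lemma \ref{Mobius} with $d=1$, the product $\prod_\nu\mu(f+h_\nu+y)$ vanishes if some $D_\nu$ does, and otherwise equals $\pm\prod_\nu\jac{f+h_\nu+y}{D_\nu}$. Apply Theorem \ref{CharSum} with $m=kn$, $\theta=ekp/\sqrt q<1$, and $N=\prod_{\nu\geq2}(h_1-h_\nu)$. Each $D_1$ comes from at most $q^t$ polynomials $f$, so Lemma \ref{Odd} gives
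\[
\sum_{f\in\M_n}\prod_\nu\mu(f+h_\nu)\preceq q^n\theta^t+q^{t+n/2}\ll q^n\theta^{n/p}+q^{5n/6}.
\]
Summing over $n\leq\log_qX$ proves the theorem, with a power saving.
\end{proof}

For the rest of the paper $q,n,h$ are as in Theorem \ref{Twins}. Since $(72e)^2<38305$, we have
\begin{equation}
\theta:=72ep/\sqrt q<1.
\end{equation}

\begin{prop}\label{Large}
If $1\leq i,j\leq n$ and $i+j>25n/24$, then
\begin{equation}
S(i,j)\preceq q^n\theta^{n/(24p)}+q^{n-n/144}.
\end{equation}
\end{prop}

\begin{proof}
By symmetry assume that $i\leq j$. Put $w=i+j-n>n/24$ and $t=\lceil w/p\rceil$, so that the elements of $V_t$ have degree less than $w$.

Let $\Omega$ be the set of monic quadruples $(a,b,c,d)$, of the degrees in \eqref{DefS}, with $cd-ab=h$ and $(bd,h)=1$. Then $S(i,j)$ is the sum over $\Omega$ of $\jac a{h^2}\mu(a)\mu(c)$, as the Jacobi symbol is the indicator of $(a,h)=1$. On $\Omega$ we have $(a,d)=(b,c)=1$. So $a$ and $d$ determine $b$ modulo $d$, and each pair $(a,d)$ lies in at most $q^{j-i}$ quadruples. In particular $\#\Omega\leq q^n$.

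For $y\in V_t$, the substitution $(a,c)\mapsto(a+dy,c+by)$ permutes $\Omega$. We average over $y$ and apply Lemma \ref{Mobius} twice. With $D=a'd-ad'$ and $E=c'b-cb'$, this gives
\[
|S(i,j)|\leq\sum_{\substack{(a,b,c,d)\in\Omega\\ DE\neq0}}\left|q^{-t}\sum_{y\in V_t}\jac{a+dy}{Dh^2}\jac{c+by}E\right|.
\]
We have $\deg D+\deg E+\deg h<3n$ and $t\geq n/(24p)$. So Theorem \ref{CharSum} applies with $m=3n$, our value of $\theta$, and $N=d(ab-cd)=-dh$. It shows that
\begin{equation}\label{AfterChar}
S(i,j)\preceq q^n\theta^t+q^{j-i}\sum_{d\in\M_{n-j}}\ \sum_{\substack{a\in\M_i\\ D\neq0}}|\odd_{dh}(D)|^{-1/2}.
\end{equation}

Fix $d$, and write $d=d_0g^p$ with $g$ monic and $d_0$ free of $p$-th powers. If two values of $a$ give the same $D$, their difference $x$ satisfies $(x/d_0)'=0$. Then $x/d_0$ is a $p$-th power in $\F_q(T)$. Its denominator is a $p$-th power dividing $d_0$, so $x=d_0s^p$ for a polynomial $s$. From $\deg x<i=w+\deg d$ we get $\deg s<t+\deg g$. Hence each $D$ comes from at most $q^t|g|$ values of $a$.

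As $\deg D<2i-w$, Lemma \ref{Odd} shows that the sum over $a$ in \eqref{AfterChar} is $\preceq q^{t+i-w/2}|g|$. Since $p\geq3$, the sum of $|g|$ over $d\in\M_{n-j}$ is at most $q^{n-j}\sum_g|g|^{1-p}\ll q^{n-j}$. The second term of \eqref{AfterChar} is therefore $\preceq q^{n+t-w/2}\ll q^{n-w/6}\leq q^{n-n/144}$.
\end{proof}

\section{M\"obius and inverse additive characters}\label{SecInv}

Fix a nontrivial additive character of $\F_q$. For $c\in\M_j$, let $e_c(x)$ be its value on the coefficient of $T^{-1}$ in $x/c\in\F_q((T^{-1}))$. A bar denotes the inverse modulo $c$, and terms in which this inverse does not exist are omitted. By orthogonality, for $r\geq0$,
\begin{equation}\label{Complete}
\#\{b\in\M_r:b\equiv x\bmod c\}=q^{r-j}\sum_{\deg l<j-r}e_c\big(l(x-T^r)\big),
\end{equation}
where only $l=0$ occurs if $r\geq j$.

Let $c$ be squarefree. Weil's bound for Kloosterman sums \cite[Theorem 5.45]{LN}, multiplied over the primes of $c$, states that
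$|\sum_{x\bmod c}e_c(K\bar x+lx)|\leq\tau(c)|c|^{1/2}|(K,c)|^{1/2}$.
Together with \eqref{Complete}, it gives
\begin{equation}\label{Incomplete}
\Big|\sum_{z\in\M_r}e_c(K\bar z)\Big|\leq\tau(c)\,|(K,c)|^{1/2}\big(q^{j/2}+q^{r-j/2}\big).
\end{equation}

\begin{prop}\label{Inverse}
For $1\leq j\leq i\leq n$ and nonzero $K\in\F_q[T]$ with $\deg K\leq2n$,
\begin{equation}\label{InverseEq}
\sum_{c\in\M_j}\mu^2(c)\Big|\sum_{\substack{a\in\M_i\\ (a,h)=1}}\mu(a)e_c(K\bar a)\Big|\preceq q^{j+11i/12}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Small moduli.} Suppose that $j\leq i/3$. The function $e_c(K\bar a)$ is a combination of at most $q^j$ Dirichlet characters $\xi$ modulo $c$, with coefficients bounded by $1$. Summing over monic $a$, we have
\[
\sum_{(a,h)=1}\mu(a)\xi(a)u^{\deg a}=L(u,\xi)^{-1}\prod_{P\mid h}\big(1-\xi(P)u^{\deg P}\big)^{-1}.
\]
For principal $\xi$ we have $L(u,\xi)^{-1}=(1-qu)\prod_{P\mid c}(1-u^{\deg P})^{-1}$. For the other $\xi$, Weil's Riemann hypothesis says that $L(u,\xi)$ is a product of fewer than $j$ factors $1-\rho u$ with $|\rho|\leq\sqrt q$ \cite[Chapter 4]{Ros}. So the series is $\ll2^j\tau(h)$ on the circle $|u|=1/(2\sqrt q)$. By Cauchy's estimate, the inner sum in \eqref{InverseEq} is
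\[
\preceq2^{i+j}q^{j+i/2}\leq2^{4i/3}q^{5i/6}\leq q^{11i/12},
\]
because $q>2^{16}$.

Now let $j>i/3$. Let $\mu_0$ agree with $\mu$ in degrees at most $i/2$ and vanish in higher degrees. The convolution $(\mu-\mu_0)*(\mu-\mu_0)*1=\mu-2\mu_0+\mu_0*\mu_0*1$ is zero on $\M_i$. This gives a case of Vaughan's identity,
\[
\mu(a)=-\sum_{xyz=a}\mu_0(x)\mu_0(y),\qquad a\in\M_i.
\]
We insert it and fix the degrees of the monic variables $x,y,z$, at the cost of a factor $O(n^2)$.

\emph{Sums of type I.} Suppose that $\deg z>2i/3$. Detect the condition $(z,h)=1$ by $\sum_{g\mid(z,h)}\mu(g)$, apply \eqref{Incomplete} to the variable $z/g$, and sum trivially over $x,y,g$. The inner sum in \eqref{InverseEq} receives a contribution
\[
\preceq|(K,c)|^{1/2}\big(q^{i/3+j/2}+q^{i-j/2}\big)\ll|(K,c)|^{1/2}q^{5i/6}.
\]
This suffices, since $\sum_{c\in\M_j}|(K,c)|\leq\tau(K)q^j$.

\emph{Sums of type II.} Otherwise the largest of the three degrees lies in $[i/3,2i/3]$. Merging the other two variables, we obtain sums
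\[
B_c=\sum_{u\in\M_r}\sum_{v\in\M_s}\alpha_u\beta_v\,e_c(K\bar u\bar v),\qquad r+s=i,\quad r,s\geq i/3,\quad\alpha_u,\beta_v\preceq1.
\]
Each class modulo $c$ contains $\bar v$ for at most $1+q^{s-j}$ values of $v$. By H\"older's inequality and orthogonality,
\[
|B_c|^4\preceq q^{3s}(1+q^{s-j})\sum_{v\bmod c}\Big|\sum_u\alpha_ue_c(K\bar uv)\Big|^4\preceq q^{3s}(q^j+q^s)J_c,
\]
where $J_c$ counts the $(u_1,\dots,u_4)\in\M_r^4$ for which $c$ divides
\[
K\big((u_1+u_2)u_3u_4-(u_3+u_4)u_1u_2\big).
\]
When this polynomial is nonzero, it has $\preceq1$ divisors $c$. When it is zero, we have $(\sigma u_3-\pi)(\sigma u_4-\pi)=\pi^2$ with $\sigma=u_1+u_2\neq0$ and $\pi=u_1u_2$, so $u_1,u_2$ leave $\preceq1$ choices for $u_3,u_4$. Therefore $\sum_cJ_c\preceq q^{4r}+q^{j+2r}$, and
\[
q^{-j}\sum_{c\in\M_j}|B_c|^4\preceq q^{4i}\big(q^{-s}+q^{j-i-r}+q^{-j}+q^{-2r}\big)\ll q^{11i/3}.
\]
One more use of H\"older's inequality gives $\sum_c|B_c|\preceq q^{j+11i/12}$.
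\end{proof}

\section{Twins}

\subsection{Singular series}

For $i,j\geq0$ put
\begin{equation}
\gamma_{ij}=q^{-i-j}\sum_{\substack{a\in\M_i,\ c\in\M_j\\ a,c,h\text{ pairwise coprime}}}\mu(a)\mu(c),\qquad
\delta_h=\sum_{g\mid h}\frac{\mu(g)}{|g|}=\prod_{P\mid h}\left(1-|P|^{-1}\right).
\end{equation}

\begin{lem}\label{Singular}
We have $\gamma_{ij}\preceq q^{-(i+j)/4}$ and $\delta_h\sum_{i,j}ij\,\gamma_{ij}=\mathfrak S_q(h)$.
\end{lem}

\begin{proof}
Write $u_P=u^{\deg P}/|P|$ and $v_P=v^{\deg P}/|P|$. Since $\prod_P(1-u_P)=1-u$,
\[
\sum_{i,j}\gamma_{ij}u^iv^j=\prod_{P\nmid h}(1-u_P-v_P)=(1-u)(1-v)G(u,v),
\]
where
\[
G(u,v)=\prod_{P\mid h}\frac1{(1-u_P)(1-v_P)}\prod_{P\nmid h}\left(1-\frac{u_Pv_P}{(1-u_P)(1-v_P)}\right).
\]
For $|u|,|v|\leq q^{1/4}$ we have $|u_P|,|v_P|\leq|P|^{-3/4}\leq1/2$. So the product converges uniformly there and is $\ll4^{\omega(h)}\preceq1$. Cauchy's estimate gives the first assertion. Applying $\partial_u\partial_v$ at $u=v=1$ gives $\sum ij\,\gamma_{ij}=G(1,1)=\mathfrak S_q(h)/\delta_h$.
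\end{proof}

\subsection{Hardy--Littlewood}

\begin{prop}\label{Small}
For all $1\leq i,j\leq n$,
\begin{equation}
S(i,j)-q^n\delta_h\gamma_{ij}\preceq q^{23(i+j)/24}.
\end{equation}
\end{prop}

\begin{proof}
By symmetry assume that $j\leq i$, so that $j+11i/12\leq23(i+j)/24$. In \eqref{DefS} the polynomials $a,c,h$ are pairwise coprime. Given such $a,c$, we must count the $b\in\M_{n-i}$ with $(b,h)=1$ and $ab\equiv-h\bmod c$; the quotient $d$ is then in $\M_{n-j}$ because $\deg h<n$. M\"obius inversion gives
\[
S(i,j)=\sum_{\substack{g\mid h\\ \deg g\leq n-i}}\mu(g)\sum_{a,c}\mu(a)\mu(c)\,\#\{b\in\M_{n-i-\deg g}:b\equiv-(h/g)\bar a\bmod c\},
\]
with $a,c$ as in the definition of $\gamma_{ij}$. Insert \eqref{Complete} with $r=n-i-\deg g$.

For each $g$ there are fewer than $q^{j-r}$ nonzero $l$, each with weight $q^{r-j}$. By Proposition \ref{Inverse} with $K=-lh/g$, they contribute $\preceq q^{j+11i/12}$ in total.

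The term $l=0$ contributes $q^n\gamma_{ij}\mu(g)/|g|$. Summed over all $g\mid h$, this is the main term. The divisors with $\deg g>n-i$ change it by at most $\tau(h)q^i|\gamma_{ij}|\preceq q^{3i/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Twins}]
The von Mangoldt function, equal to $\deg P$ on the positive powers of a prime $P$ and to $0$ elsewhere, satisfies $\Lambda(f)=-\sum_{a\mid f}\mu(a)\deg a$. Writing $f=ab$ and $f+h=cd$, we get
\begin{equation}\label{Final}
\sum_{\substack{f\in\M_n\\ (f,h)=1}}\Lambda(f)\Lambda(f+h)=\sum_{1\leq i,j\leq n}ij\,S(i,j).
\end{equation}
Use Proposition \ref{Small} when $i+j\leq25n/24$, and Proposition \ref{Large} otherwise. The first range contains all pairs with $i+j\leq n$. So by Lemma \ref{Singular}, its main terms add up to $\mathfrak S_q(h)q^n$ with an error $\preceq q^{3n/4}$. Hence \eqref{Final} differs from $\mathfrak S_q(h)q^n$ by
\[
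\preceq q^{575n/576}+q^n\theta^{n/(24p)},
\]
which is a power saving since $\theta<1$.

Every prime of degree $n$ is coprime to $h$, and $\M_n$ contains $O(q^{n/2})$ higher powers of primes. So the left side of \eqref{Final} is $n^2$ times the number of $f\in\M_n$ with $f$ and $f+h$ prime, up to $O(n^2q^{n/2})$. Dividing by $n^2$ completes the proof.
\end{proof}

\end{document}
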